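\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}

\newcommand{\one}{\mathbf{1}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title[A short proof of the Shannon-McMillan-Breiman theorem]
{A short proof of the Shannon-McMillan-Breiman theorem \\ beyond amenable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Nevo and Pogorzelski proved a Shannon-McMillan-Breiman theorem for
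measure-preserving actions of countable groups, in which a partition is refined
along the classes of an increasing sequence of finite equivalence relations. We
give a short proof that needs no covering lemmas. The normalized information
functions differ from a reverse martingale by the tails of a series which
converges absolutely in $L^1$. The reason is that merging $k$ classes produces
an expected excess of information of at most $k-1$, while the mean number of
mergers per point is at most one.

The proof needs no growth condition on the classes, applies to countable
partitions of finite entropy, and gives convergence without ergodicity. We also
answer a question of Nevo and Pogorzelski on mean convergence in the auxiliary
variable.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and statement of main results}

\subsection{The case of free groups}
This paper gives a short proof of the entropy equipartition theorem of Nevo and
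Pogorzelski \cite{NP21}, in the stronger form of Theorem~\ref{thm:main} below.
A concrete instance shows what the theorem says. Let $\FF_r$ be the free group
of rank $2\le r<\infty$, and let $\partial\FF_r$ be its space of infinite
reduced words, with the uniform measure $\nu$. For $\xi\in\partial\FF_r$, let
$B_{2n}^\xi$ consist of the elements of length at most $2n$ on the horosphere
which is based at $\xi$ and contains the identity. We write $H$ for Shannon
entropy and $\cJ$ for the information function. The definitions are given in
\S\ref{sec:orbital} and \S\ref{sec:free}.

\begin{Theorem}\label{thm:free}
Let $\FF_r\curvearrowright(X,\lambda)$ be a probability-measure-preserving
(p.m.p.) action, and let $\cP$ be a countable partition of $X$ with
$H(\cP)<\infty$. Then
\[
\frac{1}{|B_{2n}^\xi|}\,\cJ\Big(\bigvee_{g\in B_{2n}^\xi}g\cP\Big)(x)
\]
converges for $(\lambda\times\nu)$-almost every $(x,\xi)$ and in $L^1$. If the
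subgroup of words of even length acts ergodically on $X$, the limit is the
orbital entropy of $\cP$.
\end{Theorem}

This was proved in \cite{NP21} for finite partitions and essentially free
actions under which the even subgroup is ergodic.

\subsection{Historical background}
For a single transformation, the equipartition theorem is due to Shannon
\cite{Sh48}, McMillan \cite{Mc53} and Breiman \cite{Br57}, and Chung
\cite{Ch61} extended it to countable partitions. Breiman's proof writes the
information as a sum of conditional informations, and combines martingale
convergence and a maximal inequality with the ergodic theorem. Derriennic
\cite{De83} later deduced the result from an almost subadditive ergodic theorem,
and Algoet and Cover \cite{AC88} from a comparison with Markov approximations.
For amenable groups, pointwise theorems were obtained through covering arguments
by Ornstein and Weiss \cite{OW83}, Lindenstrauss \cite{Li01} and Weiss
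\cite{We03}.

Danilenko \cite{Da01} defined the entropy of a partition relative to a cocycle
on a hyperfinite equivalence relation, and Danilenko and Park \cite{DP02} proved
mean convergence of the associated information functions. Nevo and Pogorzelski
\cite{NP21} established pointwise convergence by adapting Lindenstrauss' method.
Their proof runs through a multi-scale covering lemma, a count of disjoint
families of classes, a count of names and the Borel-Cantelli lemma. It is the
only earlier proof of their theorem known to us. Their subsequent paper
\cite{NP23} treats refinements along almost geodesics, where the finite sets come
from orbit segments of a transformation rather than from an exhaustion.

\subsection{Group actions and cocycle extensions}
Throughout, $\Gamma$ is a countable group with a p.m.p.\ action on a standard
probability space $(X,\lambda)$, and $\cR$ is a p.m.p.\ Borel equivalence
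relation with countable classes $\cR(y)$ on a standard probability space
$(Y,\nu)$. A Borel subrelation is \emph{finite} if all its classes are finite. A
\emph{hyperfinite exhaustion} is a sequence
$\cR_1\subseteq\cR_2\subseteq\cdots$ of finite subrelations whose union is
$\cR$. We assume that one exists, which is equivalent to amenability of $\cR$
\cite{CFW81}. An exhaustion is \emph{bounded} if $y\mapsto|\cR_n(y)|$ is
essentially bounded for each $n$.

We fix a measurable cocycle $\alpha:\cR\to\Gamma$, so that
$\alpha(u,w)\alpha(w,y)=\alpha(u,y)$ for equivalent points $u,w,y$. Put
$\mu=\lambda\times\nu$. Each subrelation $\cS\subseteq\cR$ has an
\emph{extension} $\cS^X$ to $X\times Y$, with classes
\[
\cS^X(x,y)=\big\{(\alpha(w,y)x,\,w)\;:\;w\in\cS(y)\big\}.
\]
The relation $\cR^X$ is \emph{ergodic} if every Borel union of its classes is
$\mu$-null or $\mu$-conull.

\subsection{Orbital entropy}\label{sec:orbital}
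Logarithms are natural. If $\cQ$ is a countable measurable partition of $X$ and
$\cQ(x)$ is the atom containing $x$, we set
\[
\cJ(\cQ)(x)=-\log\lambda(\cQ(x)),\qquad H(\cQ)=\int_X\cJ(\cQ)\,d\lambda .
\]
Fix a countable partition $\cP$ with $H(\cP)<\infty$. For $y\in Y$ and a finite
non-empty set $C\subseteq\cR(y)$, let
\[
\cP_y^C=\bigvee_{w\in C}\alpha(w,y)^{-1}\cP .
\]
The \emph{normalized information function} of a finite subrelation $\cS$, and
its mean, are
\[
f_\cS(x,y)=\frac{\cJ\big(\cP_y^{\cS(y)}\big)(x)}{|\cS(y)|},\qquad
h(\cS)=\int f_\cS\,d\mu=\int_Y\frac{H\big(\cP_y^{\cS(y)}\big)}{|\cS(y)|}\,d\nu(y).
\]
By subadditivity of Shannon entropy the last integrand lies in $[0,H(\cP)]$. In
particular $f_\cS\in L^1(\mu)$. The \emph{orbital entropy} of $\cP$ is
\begin{equation}\label{eq:hstar}
h^*_\cP(\alpha)=\lim_{n\to\infty}h(\cR_n).
\end{equation}
Danilenko \cite[Cor.~2.7]{Da01} showed that this limit exists and does not
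depend on the exhaustion. We include the short proof in
Proposition~\ref{prop:danilenko}.

\subsection{The Shannon-McMillan-Breiman theorem}

\begin{Theorem}\label{thm:main}
Let $\Gamma\curvearrowright(X,\lambda)$ be a p.m.p.\ action, let $(\cR_n)$ be any
hyperfinite exhaustion of a p.m.p.\ relation $\cR$ on $(Y,\nu)$, and let
$\alpha:\cR\to\Gamma$ be a measurable cocycle. For every countable partition
$\cP$ of $X$ with $H(\cP)<\infty$, the functions
\[
f_n(x,y)=\frac{1}{|\cR_n(y)|}\,
\cJ\Big(\bigvee_{w\in\cR_n(y)}\alpha(w,y)^{-1}\cP\Big)(x)
\]
converge $(\lambda\times\nu)$-almost everywhere and in $L^1(\lambda\times\nu)$
to an $\cR^X$-invariant function with integral $h^*_\cP(\alpha)$. In particular,
if $\cR^X$ is ergodic, then
\[
\lim_{n\to\infty}f_n(x,y)=h^*_\cP(\alpha)
\qquad\text{for $(\lambda\times\nu)$-almost every }(x,y).
\]
\end{Theorem}

Three comments are in order.

1) The main theorem of \cite{NP21} is the last assertion, under the following
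additional hypotheses: $\cP$ is finite, the action is ergodic and essentially
free, $\alpha$ is injective on classes, and the exhaustion is bounded and
satisfies $\operatorname{ess\,inf}_y|\cR_n(y)|/\log n\to\infty$. None of these
is used here.

2) The proof consists of one estimate. If $\EE_n$ denotes averaging over
$\cR_n^X$-classes, then
\begin{equation}\label{eq:intro}
\sum_{n}\big\|f_n-\EE_nf_{n-1}\big\|_{L^1(\mu)}\le H(\cP)+2 .
\end{equation}
Thus $(f_n)$ is a reverse martingale up to summable errors. The only convergence
theorem we need beyond basic integration theory is the reverse martingale
theorem, which \cite{NP21} also uses, as the ergodic theorem along an
exhaustion. The covering and counting arguments disappear. We also have no need
for the ordering of coordinates, the conditional informations and the maximal
inequality of Breiman's method.

3) The tools are classical. The idea of treating information as almost
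subadditive, with a defect whose positive part has bounded mean, is Derriennic's
\cite{De83}. The likelihood ratio bound in Lemma~\ref{lem:ratio} is standard and
is used in \cite{AC88}. A sequence satisfying \eqref{eq:intro} is a
quasi-martingale \cite{Fi65,Ra69} in reversed time, and \eqref{eq:doob} below is
its Doob decomposition. The step we have not found in earlier work is
Proposition~\ref{prop:merge}, which charges the defect to the decrease in the
number of classes and so makes the errors telescope.

\medskip

For finite partitions, the convergence also holds in the mean in each variable
separately.

\begin{Corollary}\label{cor:mean}
If $\cP$ is finite and $1\le p<\infty$, then the convergence in
Theorem~\ref{thm:main} holds in $L^p(X\times Y,\mu)$, in $L^p(X,\lambda)$ for
$\nu$-almost every $y$, and in $L^p(Y,\nu)$ for $\lambda$-almost every $x$.
\end{Corollary}

For $p=1$ and under the hypotheses in comment 1), the first two assertions appear
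in \cite{NP21}, where they are credited to \cite{DP02}. The third is left there
as an open question.

\section{Finite equivalence relations}

\subsection{Averaging over classes}
To say that $\cR$ is p.m.p.\ means that for every Borel function
$F:\cR\to[0,\infty]$,
\begin{equation}\label{eq:mtp}
\int_Y\sum_{w\in\cR(y)}F(y,w)\,d\nu(y)=\int_Y\sum_{w\in\cR(y)}F(w,y)\,d\nu(y).
\end{equation}
In particular the $\cR$-saturation of a null set is null. After discarding an
invariant null set, we may therefore assume that the cocycle identity and the
defining properties of the subrelations under consideration hold everywhere.
The function $f_\cS$ is measurable, because $\cP_y^{\cS(y)}$ is determined by
the finite set $\{\alpha(w,y):w\in\cS(y)\}\subseteq\Gamma$, which depends
measurably on $y$ and takes countably many values.

For a finite subrelation $\cS$, let $\cI_\cS$ be the $\sigma$-algebra of Borel
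unions of $\cS^X$-classes, and put
\[
\EE_\cS f(x,y)=\frac{1}{|\cS(y)|}\sum_{w\in\cS(y)}f(\alpha(w,y)x,\,w).
\]

\begin{Lemma}\label{lem:ce}
For $f\in L^1(\mu)$ we have $\EE_\cS f=\EE[f\,|\,\cI_\cS]$.
\end{Lemma}

\begin{proof}
We may assume $f\ge0$. Let $\varphi(w)=\int_Xf(x,w)\,d\lambda(x)$. Invariance of
$\lambda$, followed by \eqref{eq:mtp} with
$F(y,w)=\one_\cS(y,w)\varphi(w)/|\cS(y)|$, gives
\[
\int\EE_\cS f\,d\mu=\int_Y\frac{1}{|\cS(y)|}\sum_{w\in\cS(y)}\varphi(w)\,d\nu(y)
=\int_Y\varphi\,d\nu=\int f\,d\mu .
\]
The function $\EE_\cS f$ is constant on $\cS^X$-classes, and
$\EE_\cS(\one_Af)=\one_A\EE_\cS f$ for $A\in\cI_\cS$. Applying the displayed
identity to $\one_Af$ finishes the proof.
\end{proof}

\subsection{Averages of information functions}
For finite subrelations $\cT\subseteq\cS$, we write $\cS(y)/\cT$ for the set of
$\cT$-classes contained in $\cS(y)$.

\begin{Lemma}\label{lem:avg}
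If $\cT\subseteq\cS$ are finite subrelations, then
\begin{equation}\label{eq:avg}
\EE_\cS f_\cT(x,y)=\frac{1}{|\cS(y)|}\sum_{C\in\cS(y)/\cT}\cJ(\cP_y^C)(x).
\end{equation}
In particular $\EE_\cS f_\cS=f_\cS$, so that $f_\cS$ is $\cI_\cS$-measurable.
\end{Lemma}

\begin{proof}
Let $C\in\cS(y)/\cT$ and $w\in C$. The cocycle identity gives
$\alpha(w,y)^{-1}\cP_w^C=\cP_y^C$. Since $\alpha(w,y)$ preserves $\lambda$ and
$\cT(w)=C$, it follows that
\[
f_\cT(\alpha(w,y)x,\,w)=\frac{\cJ(\cP_w^C)(\alpha(w,y)x)}{|C|}
=\frac{\cJ(\cP_y^C)(x)}{|C|}.
\]
Sum over $w\in C$ and then over $C$.
\end{proof}

The next statement serves only to justify the definition \eqref{eq:hstar}.

\begin{Proposition}[Danilenko]\label{prop:danilenko}
For every hyperfinite exhaustion, $h(\cR_n)$ decreases to $\inf_\cS h(\cS)$,
where $\cS$ ranges over all finite subrelations of $\cR$.
\end{Proposition}

\begin{proof}
If $\cT\subseteq\cS$, then
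$H(\cP_y^{\cS(y)})\le\sum_{C\in\cS(y)/\cT}H(\cP_y^C)$, so integrating
\eqref{eq:avg} gives $h(\cS)\le h(\cT)$. Hence $h(\cR_n)$ is non-increasing, and
$h(\cR_n)\le h(\cR_n\cap\cS)$ for every finite $\cS$. For each $y$ we have
$(\cR_n\cap\cS)(y)=\cS(y)$ for all large $n$, so $h(\cR_n\cap\cS)\to h(\cS)$ by
bounded convergence on $Y$. Thus $\lim_nh(\cR_n)\le\inf_\cS h(\cS)$. The reverse
inequality holds because each $\cR_n$ is finite.
\end{proof}

\section{The merging estimate}

Shannon entropy is subadditive, but the information function is not subadditive
pointwise. We first bound the excess. Write $t^+=\max\{t,0\}$.

\begin{Lemma}\label{lem:ratio}
Let $\cQ_1,\dots,\cQ_k$ be countable partitions of $X$, where $k\ge1$. Then
\[
\int_X\Big(\cJ(\cQ_1\vee\dots\vee\cQ_k)-\sum_{i=1}^k\cJ(\cQ_i)\Big)^+d\lambda
\le k-1 .
\]
\end{Lemma}

\begin{proof}
Let $u$ be the function in parentheses, which is defined almost everywhere. If
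$k=1$, then $u=0$. Let $k\ge2$. On an atom $A=A_1\cap\dots\cap A_k$ of positive
measure, with $A_i\in\cQ_i$, we have
$e^u=\lambda(A_1)\cdots\lambda(A_k)/\lambda(A)$. Therefore
\[
\int_Xu^+\,d\lambda\le\int_Xe^u\,d\lambda
\le\sum_{A_1\in\cQ_1,\dots,A_k\in\cQ_k}\lambda(A_1)\cdots\lambda(A_k)=1\le k-1.
\qedhere
\]
\end{proof}

We keep the weaker bound $k-1$ because it is the number of classes lost when $k$
classes merge into one. The mean number of classes per point of a finite
subrelation $\cS$ is
\[
c(\cS)=\int_Y\frac{d\nu(y)}{|\cS(y)|}\in(0,1].
\]

\begin{Proposition}\label{prop:merge}
If $\cT\subseteq\cS$ are finite subrelations, then
\[
\int(f_\cS-\EE_\cS f_\cT)^+\,d\mu\le c(\cT)-c(\cS).
\]
\end{Proposition}

\begin{proof}
Let $k(y)=|\cS(y)/\cT|$. The partition $\cP_y^{\cS(y)}$ is the join of the
$k(y)$ partitions $\cP_y^C$ with $C\in\cS(y)/\cT$. By \eqref{eq:avg} and
Lemma~\ref{lem:ratio}, for every $y$,
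\[
\int_X(f_\cS-\EE_\cS f_\cT)^+(x,y)\,d\lambda(x)
\le\frac{k(y)}{|\cS(y)|}-\frac{1}{|\cS(y)|}.
\]
Since $k(y)=\sum_{w\in\cS(y)}1/|\cT(w)|$, the first term on the right is the
image under $\EE_\cS$ of the function $(x,y)\mapsto1/|\cT(y)|$. By
Lemma~\ref{lem:ce} its integral is $c(\cT)$. The integral of the second term is
$c(\cS)$.
\end{proof}

\section{Proof of the Shannon-McMillan-Breiman theorem}

We use the reverse martingale theorem in the following form
\cite[\S14.4]{Wi91}. \emph{If $\cI_0\supseteq\cI_1\supseteq\cdots$ are
sub-$\sigma$-algebras in a probability space and $\psi$ is integrable, then
$\EE[\psi\,|\,\cI_n]\to\EE[\psi\,|\,\bigcap_m\cI_m]$ almost everywhere and in
$L^1$.}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\cR_0$ be the equality relation on $Y$. For $n\ge0$ write $f_n$, $\EE_n$
and $\cI_n$ for $f_{\cR_n}$, $\EE_{\cR_n}$ and $\cI_{\cR_n}$. The
$\sigma$-algebras $\cI_n$ decrease, and their intersection $\cI$ consists of the
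$\cR^X$-invariant Borel sets. For $n\ge1$ put
\[
d_n=f_n-\EE_nf_{n-1}.
\]
By Lemmas~\ref{lem:ce} and~\ref{lem:avg}, $d_n$ is $\cI_n$-measurable and has
integral $h(\cR_n)-h(\cR_{n-1})$. Since $|d_n|=2d_n^+-d_n$,
Proposition~\ref{prop:merge} gives
\[
\|d_n\|_1\le2\big(c(\cR_{n-1})-c(\cR_n)\big)+\big(h(\cR_{n-1})-h(\cR_n)\big).
\]
The right side telescopes, so
\[
\sum_{n\ge1}\|d_n\|_1\le2c(\cR_0)+h(\cR_0)=2+H(\cP).
\]
Consequently the series $\psi=f_0+\sum_{j\ge1}d_j$ converges absolutely, almost
everywhere and in $L^1$.

Apply $\EE_n$ to this series term by term. For $j\le n$ we have
$\EE_nd_j=\EE_nf_j-\EE_nf_{j-1}$, so $f_0$ and these terms together contribute
$\EE_nf_n=f_n$. For $j>n$ we have $\EE_nd_j=d_j$, because
$\cI_j\subseteq\cI_n$. Hence
\begin{equation}\label{eq:doob}
f_n=\EE[\psi\,|\,\cI_n]-\sum_{j>n}d_j .
\end{equation}
The first term tends to $\EE[\psi\,|\,\cI]$ by the reverse martingale theorem,
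and the second tends to $0$, both almost everywhere and in $L^1$. The limit is
$\cR^X$-invariant, and by $L^1$-convergence its integral is
$\lim_nh(\cR_n)=h^*_\cP(\alpha)$. If $\cR^X$ is ergodic, the limit is almost
everywhere constant, and so equals $h^*_\cP(\alpha)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:mean}]
Let $f^*=\sup_nf_n$, and fix $y\in Y$ and $t>0$. If $|\cR_n(y)|=N$, then
$\cP_y^{\cR_n(y)}$ has at most $|\cP|^N$ atoms. The set where
$f_n(\cdot,y)>\log|\cP|+t$ is the union of the atoms of measure less than
$|\cP|^{-N}e^{-tN}$, so it has measure at most $e^{-tN}$. The function
$f_n(\cdot,y)$ depends on $n$ only through the set $\cR_n(y)$. These sets are
nested, so there is at most one of each cardinality $N$. Therefore
\[
\lambda\big\{x:f^*(x,y)>\log|\cP|+t\big\}\le\sum_{N\ge1}e^{-tN}=\frac{1}{e^t-1}.
\]
It follows that $f^*\in L^p(\mu)$. By Fubini's theorem, for almost every $x$ the
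function $f^*(x,\cdot)$ lies in $L^p(\nu)$ and the sequence $f_n(x,\cdot)$
converges $\nu$-almost everywhere. The same holds with the variables exchanged.
All three assertions now follow from dominated convergence.
\end{proof}

\section{The free group}\label{sec:free}

\subsection{The boundary and the horospherical relation}
We use the set-up of \cite{BN13} and \cite{NP21}. A point of $\partial\FF_r$ is
an infinite reduced word $\xi=\xi_1\xi_2\cdots$ in the free generators and their
inverses, and $\nu$ gives equal mass to all cylinders of a given length. Let
$\cR_n$ relate $\zeta$ and $\xi$ if $\zeta_i=\xi_i$ for all $i>n$, and let
$\cR=\bigcup_n\cR_n$. Replacing a prefix of length $n$ by another admissible one
maps cylinders of each length $m>n$ to cylinders of length $m$, so $\cR$ is
p.m.p. For $(\zeta,\xi)\in\cR_n$ put
\[
\alpha(\zeta,\xi)=(\zeta_1\cdots\zeta_n)(\xi_1\cdots\xi_n)^{-1}.
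\]
This does not depend on the choice of $n$, and it defines a cocycle.

In the word metric, $B_{2n}^\xi$ is the set of elements at distance $n$ from
$\xi_1\cdots\xi_n$ and at distance $n+1$ from $\xi_1\cdots\xi_{n+1}$. These are
the products $\xi_1\cdots\xi_n\,s$, where $s$ is a reduced word of length $n$
which does not begin with $\xi_{n+1}$. Writing $s=(\zeta_1\cdots\zeta_n)^{-1}$,
we see that
\begin{equation}\label{eq:horo}
\zeta\mapsto\alpha(\zeta,\xi)^{-1}
\quad\text{is a bijection from }\cR_n(\xi)\text{ onto }B_{2n}^\xi .
\end{equation}

\subsection{Equipartition along horospheres}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
By \eqref{eq:horo}, the functions in the statement are the functions $f_n$ of
Theorem~\ref{thm:main} for $Y=\partial\FF_r$. This proves convergence. Bowen and
Nevo \cite{BN13} showed that, for this relation and cocycle, $\cR^X$ is ergodic
whenever the subgroup of words of even length acts ergodically on $X$; see also
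\cite[\S6]{NP21}. In that case Theorem~\ref{thm:main} identifies the limit as
$h^*_\cP(\alpha)$.
\end{proof}

\begin{thebibliography}{CFW81}

\bibitem[AC88]{AC88} P.~H. Algoet and T.~M. Cover, \emph{A sandwich proof of the
Shannon-McMillan-Breiman theorem}, Ann. Probab. \textbf{16} (1988), 899--909.

\bibitem[BN13]{BN13} L.~Bowen and A.~Nevo, \emph{Geometric covering arguments and
ergodic theorems for free groups}, Enseign. Math. \textbf{59} (2013), 133--164.

\bibitem[Br57]{Br57} L.~Breiman, \emph{The individual ergodic theorem of
information theory}, Ann. Math. Statist. \textbf{28} (1957), 809--811;
correction, \textbf{31} (1960), 809--810.

\bibitem[Ch61]{Ch61} K.~L. Chung, \emph{A note on the ergodic theorem of
information theory}, Ann. Math. Statist. \textbf{32} (1961), 612--614.

\bibitem[CFW81]{CFW81} A.~Connes, J.~Feldman and B.~Weiss, \emph{An amenable
equivalence relation is generated by a single transformation}, Ergodic Theory
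Dynam. Systems \textbf{1} (1981), 431--450.

\bibitem[Da01]{Da01} A.~I. Danilenko, \emph{Entropy theory from the orbital point
of view}, Monatsh. Math. \textbf{134} (2001), 121--141.

\bibitem[DP02]{DP02} A.~I. Danilenko and K.~K. Park, \emph{Generators and
Bernoullian factors for amenable actions and cocycles on their orbits}, Ergodic
Theory Dynam. Systems \textbf{22} (2002), 1715--1745.

\bibitem[De83]{De83} Y.~Derriennic, \emph{Un th\'eor\`eme ergodique presque
sous-additif}, Ann. Probab. \textbf{11} (1983), 669--677.

\bibitem[Fi65]{Fi65} D.~L. Fisk, \emph{Quasi-martingales}, Trans. Amer. Math.
Soc. \textbf{120} (1965), 369--389.

\bibitem[Li01]{Li01} E.~Lindenstrauss, \emph{Pointwise theorems for amenable
groups}, Invent. Math. \textbf{146} (2001), 259--295.

\bibitem[Mc53]{Mc53} B.~McMillan, \emph{The basic theorems of information
theory}, Ann. Math. Statist. \textbf{24} (1953), 196--219.

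\bibitem[NP21]{NP21} A.~Nevo and F.~Pogorzelski, \emph{The
Shannon-McMillan-Breiman theorem beyond amenable groups}, Illinois J. Math.
\textbf{65} (2021), no.~4. Our references are to the text of arXiv:1701.03965.

\bibitem[NP23]{NP23} A.~Nevo and F.~Pogorzelski, \emph{Shannon-McMillan-Breiman
theorem along almost geodesics in negatively curved groups}, arXiv:2311.03874.

\bibitem[OW83]{OW83} D.~Ornstein and B.~Weiss, \emph{The
Shannon-McMillan-Breiman theorem for a class of amenable groups}, Israel J.
Math. \textbf{44} (1983), 53--60.

\bibitem[Ra69]{Ra69} K.~M. Rao, \emph{Quasi-martingales}, Math. Scand.
\textbf{24} (1969), 79--92.

\bibitem[Sh48]{Sh48} C.~E. Shannon, \emph{A mathematical theory of
communication}, Bell System Tech. J. \textbf{27} (1948), 379--423, 623--656.

\bibitem[We03]{We03} B.~Weiss, \emph{Actions of amenable groups}, in: Topics in
Dynamics and Ergodic Theory, London Math. Soc. Lecture Note Ser. \textbf{310},
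Cambridge Univ. Press, 2003, 226--262.

\bibitem[Wi91]{Wi91} D.~Williams, \emph{Probability with Martingales}, Cambridge
Univ. Press, 1991.

\end{thebibliography}

\end{document}
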